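\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{quest}[theo]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\tC}{\widetilde{C}}

\title{\sc Recovering a Projective Variety from a Plane Section of its Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\PP^N$ be a smooth, linearly normal complex projective variety with hyperplane class $H$, and let $C$ be a general plane section of its dual $X^*$. Assume that $K_X+2H$ is ample, or that $H$ is a proper multiple of a very ample class, or that $X$ is a complete intersection. We prove that the plane curve $C$ determines $X$, whatever its dimension, unless $X$ is a quadric or a quadratic Veronese variety. More precisely, every hypersurface having $C$ as a transverse plane section is a linear pull-back of $X^*$. This extends to all dimensions the solution of Chisini's problem for generic projections of surfaces. We also identify the deformations of $X$, together with its net of hyperplane sections, with the Legendrian deformations of the conormal curve of $C$.
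\end{abstract}

\section{Introduction}

\subsection{Plane Sections of the Projective Dual}

Let $X\subset\PP^N=\PP(V)$ be a smooth complex projective variety of dimension $n$ whose dual $X^*\subset\PP(V^*)$ is a hypersurface. By biduality, $X^*$ determines $X$. A general plane $\Pi\subset\PP(V^*)$ is a net of hyperplane sections of $X$, and the curve $C=X^*\cap\Pi$ parametrizes the singular members of this net. The curve $C$ meets only the simplest singularities of $X^*$, those of codimension one. It misses the deeper strata, whose multiplicities are studied in \cite{Ab}. Does it nevertheless determine $X$? Some restriction is needed.

\begin{exem}\label{ex}
i) For $X=v_2(\PP^n)$, the plane $\Pi$ is a net of quadrics and $C$ is smooth of degree $n+1$. The nets with discriminant $C$ correspond to the theta characteristics of $C$ without sections \cite{Be}. A cubic has $3$ of them and a quartic has $36$.

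ii) For a quadric hypersurface of any dimension, $C$ is a conic.

iii) Let $X_0$ be a threefold embedded by a sufficiently ample line bundle, and let $o$ be a base point of a general net. Projection from $o$ embeds the blow-up $X$ of $X_0$ at $o$. The induced net on $X$ has the same singular members as the net on $X_0$. Here $K_X+2H$ is nef and big, but it is trivial on the exceptional plane.
\end{exem}

We first say precisely which nets and which plane sections we allow. A polarized manifold is a connected projective manifold $X$ of dimension $n\ge1$ with an ample line bundle $H$. We write $J=J^1(H)$ for its bundle of first jets, which has rank $n+1$.

\begin{defi}
Let $(X,H)$ be a polarized manifold, let $U\subset H^0(X,H)$ have dimension $3$, and put $\Pi=\PP(U)$. Let $\tC\subset X\times\Pi$ be the zero scheme of the section $(z,u)\mapsto j^1_zu$ of $J\boxtimes\OO(1)$. The net $U$ is \textbf{\emph{generic}} if $\tC$ is a smooth irreducible curve which maps birationally onto its image $C\subset\Pi$. We call $C$ the \textbf{\emph{discriminant}} of the net.
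\end{defi}

If $H$ is very ample and $X^*$ is a hypersurface, then a general net is generic by Bertini's theorem, and $C=X^*\cap\Pi$.

\begin{defi}
Let $C=\{f_0=0\}\subset\Pi=\PP(U)$ be an integral plane curve. An extension of $C$ is a pair $(W,f)$, where $W\supset U$ is a vector space and $f$ is a form on $W$ with $f|_U=f_0$. Put $Y=\{f=0\}\subset\PP(W)$. The extension is \textbf{\emph{transverse}} if there is a proper birational morphism $q:M\to Y$ such that $q^{-1}(\Pi)$ is irreducible and, along $q^{-1}(\Pi)$, the variety $M$ is smooth, the map $q:M\to\PP(W)$ is transverse to $\Pi$, and the Gauss map of $Y$ lifts to a morphism on $M$.
\end{defi}

In this situation $q^{-1}(\Pi)$ is the normalization of $C$. Every integral hypersurface, however singular, is a transverse extension of its general plane section: take for $M$ a resolution of its conormal variety.

\begin{defi}
A smooth, non-degenerate, linearly normal variety $X\subsetneq\PP^N$ is \textbf{\emph{admissible}} if it is neither a quadric hypersurface nor $v_2(\PP^n)$, and if one of the following holds:

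a) $K_X+2H$ is ample;

b) $H=mA$, with $A$ very ample and $m\ge2$;

c) $X$ is a complete intersection.
\end{defi}

Condition a) holds for every embedding of a variety with nef canonical class. By the cone theorem, it fails only if $X$ contains a rational curve $\gamma$ with $2H\cdot\gamma\le-K_X\cdot\gamma\le n+1$. By b), every projective manifold has admissible embeddings.

For an integral plane curve $C$ of degree $d$ with normalization $\tC$, let $L$ be the pull-back of $\OO(1)$ to $\tC$. Let $\HH\subset L^{d-1}$ be the invertible subsheaf generated by the partial derivatives of $f_0$. Our main result is the following.

\begin{theo}\label{main}
Let $X\subset\PP(V)$ be admissible. Then $X^*$ is a hypersurface $\{F=0\}$. Let $U\subset V^*$ be a generic net, with discriminant $C=\{F|_U=0\}$.

i) The map $v\mapsto\partial_vF|_{\tC}$ is an isomorphism $V^*\to H^0(\tC,\HH)$.

ii) For every transverse extension $(W,f)$ of $C$, there is a unique linear map $\varphi:W\to V^*$ which is the identity on $U$ and satisfies $f=F\circ\varphi$.

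iii) Let $X'$ be another admissible variety, of any dimension, with a generic net and discriminant $C'$. Every projective equivalence between $C$ and $C'$ is induced by a unique projective equivalence between $X$ and $X'$ which matches the two nets.
\end{theo}

Suppose that $C$ has only nodes and ordinary cusps. Then i) identifies the linear forms on $X$ with the forms of degree $d-1$ on $\Pi$ which vanish at the singular points of $C$ and whose derivative along each cuspidal tangent vanishes. Part ii) implies that a transverse extension of $C$ in more than $N+1$ variables is a cone.

Example \ref{ex} explains the two exceptions, and shows that in a) one cannot replace ample by nef and big. The theorem also shows that the behaviour of nets of quadrics does not persist in higher degree.

\begin{cor}
Consider two generic nets of hypersurfaces, of degrees $m,m'\ge3$, in $\PP^n$ and $\PP^{n'}$. If they have the same discriminant, then $(m,n)=(m',n')$ and the nets differ by a linear change of variables.
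\end{cor}

\subsection{Generic Projections and Chisini's Problem}

When $n=2$, a general net is a finite map $X\to\Pi^*$, and its branch curve is the dual of $C$. Chisini \cite{Ch} asked whether a generic cover of the plane is determined by its branch curve. The Veronese surface is an exception, see \cite{Ca}. Moishezon \cite{Mo} treated projections of smooth surfaces in $\PP^3$. Kulikov \cite{Ku1} and Nemirovski \cite{Ne} treated covers of degree at least $12$. Kulikov \cite{Ku2} then treated all generic projections other than those of the Veronese surface.

Thus part iii) of Theorem \ref{main} is known when $X$ and $X'$ are surfaces, by a quite different proof. Kulikov applies the Hodge index theorem to the fibre product of two finite covers. For $n\ge3$ a net has fibres of positive dimension, its critical curve is no longer a divisor, and that argument is not available. Finite covers of higher dimensional projective spaces are studied in \cite{Ku3}, and discriminants of generic projections in \cite{LZ}. We know of no earlier general theorem which recovers a variety of dimension $n\ge3$ from the discriminant of a net.

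Theorem \ref{main} also applies to projections onto larger spaces.

\begin{cor}
Let $X$ and $X'$ be admissible, and let $2\le k\le\min(\dim X,\dim X')$. Suppose that general linear projections $X\dashrightarrow\PP^k$ and $X'\dashrightarrow\PP^k$ have the same locus of critical values. Then $X$ and $X'$ are isomorphic over $\PP^k$.
\end{cor}

\begin{proof}
Write $\PP^k=\PP(W^*)$ with $W\subset V^*$. A point $z$ outside the centre is critical exactly when some member $u$ of $W$ is singular at $z$. By Bertini's theorem, these pairs $(z,u)$ form an irreducible variety, birational to $Y=X^*\cap\PP(W)$. The tangent hyperplane to $Y$ at a general $u$ is the projection of $z$. So the closure of the set of critical values is $Y^*$.

By biduality, the two projections give the same hypersurface $Y$. A general plane in $\PP(W)$ is a generic net on both varieties, so iii) gives an isomorphism between them. By the uniqueness in ii), it matches the two inclusions of $W$.
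\end{proof}

The proof of Theorem \ref{main} builds on three older ideas. B. Segre \cite{Se} recovered a surface in $\PP^3$ from curves adjoint to its branch curve. In the theory of extensions of smooth varieties of Zak \cite{Za} and L'vovsky \cite{Lv}, the twists by $-1$ and $-2$ of the normal bundle control first order extensions and their uniqueness; see also \cite{CDS}. We adapt this principle to singular plane curves by passing to their Legendrian lifts. Finally, the Koszul complex of the jet bundle is the one used by Gelfand, Kapranov and Zelevinsky \cite[Chapter 2]{GKZ} to compute discriminants.

Section 2 contains the proof. In Section 3 we compare $X$ with varieties which are singular or not embedded, we study deformations, and we point out what remains open. The appendix isolates the exceptions in case a).

\section{Proof of the Main Theorem}

For an integral plane curve $C\subset\Pi$, the Gauss map $\tC\to\Pi^*$ pulls $\OO(1)$ back to $\HH$. We call $\tC\to\Pi\times\Pi^*$ the \emph{conormal map}. It takes values in the flag variety $\mathbb F$ of points and lines. Let $(x,y)$ be affine coordinates on $\Pi$ and let $p$ be the slope of a line. Then $(x,y,p)$ are local coordinates on $\mathbb F$, and the conormal map is Legendrian: $dy=p\,dx$ on $\tC$.

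The proof has three steps.
\begin{itemize}
\item To first order along $\Pi$, a transverse extension is a linear map $W\to H^0(\tC,\HH)$.
\item If $H^0(\tC,\HH\otimes L^{-1})=0$, this map determines the extension.
\item For the discriminant of a net, both groups can be computed on $X$ by vanishing theorems.
\end{itemize}

\subsection{Legendrian Curves and Transverse Extensions}

\begin{lem}\label{first}
Let $(W,f)$ be a transverse extension of $C$. For every $w\in W$, the section $\rho_f(w)=\partial_wf|_{\tC}$ of $L^{d-1}$ lies in $H^0(\tC,\HH)$.
\end{lem}

\begin{proof}
Let $\lambda$ be the lift of the Gauss map near $\tC=q^{-1}(\Pi)$, with values in $\PP(W^*)$. For $c\in\tC$, the hyperplane $\lambda(c)$ passes through $q(c)$, and by continuity it contains the image of $dq_c$. By transversality it does not contain $\Pi$. Choose $u\in U$ with $\lambda(c)(u)\ne0$. Then $\partial_wf/\partial_uf=\lambda(w)/\lambda(u)$ is regular at $c$.
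\end{proof}

\begin{lem}\label{net}
Let $U$ be a generic net on a polarized manifold $(X,H)$.

i) No member of the net is singular at a base point, and the conormal map of $C$ is an immersion.

ii) There is a transverse extension $(H^0(X,H),F)$ of $C$ with the following property. A general point $u$ of $\{F=0\}$ is a section with exactly one singular point $z$, and the tangent hyperplane at $u$ consists of the sections vanishing at $z$.

iii) There is an isomorphism $\HH\simeq H|_{\tC}$ under which $\rho_F$ is the restriction map $H^0(X,H)\to H^0(\tC,H)$.

If $H$ is very ample, then $\{F=0\}=X^*$.
\end{lem}

\begin{proof}
Let $(z,u)\in\tC$. Since $\tC$ is a smooth curve, the differential
\[
T_zX\oplus T_u\Pi\longrightarrow J_z
\]
of the defining section is onto. On $T_zX$ it is the Hessian of $u$, which has values in $\Omega_z\otimes H_z\subset J_z$. Hence $U\to H_z$ is onto, and $z$ is not a base point. Differentiating $u(z)=0$ along $\tC$ gives $\dot u(z)=0$. So the Gauss map of $C$ is the composite of $\tC\to X$ with the map $X\dashrightarrow\Pi^*$ defined by the net.

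Suppose that $(\dot z,0)$ is a non-zero tangent vector to $\tC$. Then $\dot z$ is in the kernel of the Hessian. By symmetry, the image of the Hessian lies in $\dot z^{\perp}\subset\Omega_z\otimes H_z$. Hence $U$ maps onto $J_z/\dot z^\perp$, the space of first jets in the direction $\dot z$. This means that $X\dashrightarrow\Pi^*$ has non-zero derivative along $\dot z$, which proves i).

Put $W=H^0(X,H)$. Let $I\subset X\times\PP(W)$ be the zero scheme of $(z,u)\mapsto j^1_zu$, and let $q:I\to\PP(W)$ be the projection. By the surjectivity above, $I$ is smooth of dimension $\dim\PP(W)-1$ along $q^{-1}(\Pi)=\tC$, and $q$ is transverse to $\Pi$ there. Let $M$ be the component of $I$ containing $\tC$, and put $Y=q(M)$.

The fibre of $I$ over a general point of $C$ is one reduced point. So $q$ is a closed embedding over a neighbourhood of that point. It follows that $M\to Y$ is birational, and that $Y$ is a hypersurface with $Y\cap\Pi=C$ as schemes. Let $F$ be its equation, scaled so that $F|_U=f_0$. The identity $\dot u(z)=0$ also holds on $M$. So the Gauss map of $Y$ sends $(z,u)$ to evaluation at $z$, and this is a morphism near $\tC$. This gives ii) and iii). If $H$ is very ample, $I$ is the conormal variety of $X$.
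\end{proof}

\begin{prop}\label{unique}
Let $C$ be an integral plane curve whose conormal map is an immersion, and assume that $H^0(\tC,\HH\otimes L^{-1})=0$. Let $(W,f)$ and $(W',f')$ be transverse extensions of $C$. Let $\varphi:W\to W'$ be a linear map which is the identity on $U$ and satisfies $\rho_{f'}\circ\varphi=\rho_f$. Then $f=f'\circ\varphi$.
\end{prop}

\begin{proof}
Fix $w\in W$. For $u\in U$ put
\[
f_t(u)=f(u+tw),\qquad g_t(u)=f'(u+t\varphi(w)).
\]
It suffices to prove that $f_t=g_t$. Suppose not, and write
\[
f_t-g_t=t^mh+O(t^{m+1}),
\]
where $m\ge1$ and $h$ is a non-zero form of degree $d-m$ on $U$. Since $\deg h<d$, the form $h$ does not vanish on $C$. The hypothesis on $\varphi$ therefore gives $m\ge2$. We show that $h$ is a section of the subsheaf $\HH\otimes L^{1-m}\subset L^{d-m}$. This is a contradiction, because $L$ has non-zero sections.

Let $c\in\tC$. Choose affine coordinates $u=(1,x,y)$ near the image of $c$, such that the tangent line at $c$ is not vertical. Then $\partial_xf_0=-p\,\partial_yf_0$ on $\tC$, and $\partial_yf_0$ generates $\HH$ near $c$.

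Pull back $q:M\to\PP(W)$ by the map $(x,y,t)\mapsto[u+tw]$. By transversality, we obtain near $c$ a smooth surface which is smooth over the $t$-line, with central fibre $\tC$. The lifted Gauss map $\lambda$ is regular on this surface. On each fibre it satisfies $\lambda(du)=0$. So on each fibre $dy=p\,dx$, where the slope $p$ of the line $\lambda|_U$ is holomorphic on the surface.

Since the conormal map is an immersion, one of $x$ and $p$ is a local coordinate on $\tC$ at $c$. Call it $s$. We have obtained a holomorphic family of Legendrian germs
\[
(x_t(s),y_t(s),p_t(s)),\qquad f_t(x_t,y_t)=0.
\]
In the same way, $(W',f')$ gives a family $(x'_t(s),y'_t(s),p'_t(s))$ with $g_t(x'_t,y'_t)=0$. The two families agree for $t=0$. They are not equal, since $h|_C\ne0$. Write their difference as
\[
t^k(\dot x,\dot y,\dot p)+O(t^{k+1}),\qquad k\ge1,\quad(\dot x,\dot y,\dot p)\ne0,
\]
and put $\chi=\dot y-p\dot x$. The two Legendrian conditions give
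\[
d\chi=\dot p\,dx-\dot x\,dp.
\]
If $s=x$ then $\dot x=0$, and if $s=p$ then $\dot p=0$. In both cases $\chi=0$ would force $(\dot x,\dot y,\dot p)=0$. So $\chi$ is a non-zero holomorphic function. Now
\begin{align*}
0&=(f_t-g_t)(x_t,y_t)+\big(g_t(x_t,y_t)-g_t(x'_t,y'_t)\big)\\
&=\big(t^mh+O(t^{m+1})\big)+\big(t^k\chi\,\partial_yf_0+O(t^{k+1})\big).
\end{align*}
Both leading coefficients are non-zero on $\tC$. Hence $k=m$ and $h=-\chi\,\partial_yf_0$ near $c$, as claimed.
\end{proof}

\subsection{The Koszul Complex of the Jet Bundle}

Consider the following conditions on a polarized manifold, for $j\ge2$:
\begin{equation}\tag{$V_j$}
H^i(X,\textstyle\bigwedge^jJ^\vee\otimes H)=0\quad\text{for all }i\le j-2.
\end{equation}

\begin{prop}\label{koszul}
Let $(X,H)$ satisfy $(V_j)$ for all $j\ge3$. Let $U$ be a net for which $\tC$ is a curve or is empty. Then the restriction map $H^0(X,H)\to H^0(\tC,H)$ is bijective. If $(V_2)$ also holds, then $H^0(\tC,H\otimes L^{-1})=0$.
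\end{prop}

\begin{proof}
The section defining $\tC$ is regular. So $H\otimes L^t|_{\tC}$ has a Koszul resolution on $X\times\Pi$, with terms
\begin{equation}\label{K}
K_j(t)=(\textstyle\bigwedge^jJ^\vee\otimes H)\boxtimes\OO(t-j),\qquad 0\le j\le n+1.
\end{equation}
The map $H^0(K_0(t))\to H^0(\tC,H\otimes L^t)$ is bijective as soon as $H^s(K_j(t))=0$ for all $j\ge1$ and $s\le j$. For $t-j<0$, the K\"unneth formula gives
\begin{equation}\label{kun}
H^s(K_j(t))=H^{s-2}(X,\textstyle\bigwedge^jJ^\vee\otimes H)\otimes H^2(\Pi,\OO(t-j)).
\end{equation}
The second factor vanishes unless $j\ge t+3$. The first vanishes for $s\le j$ under $(V_j)$. Taking $t=0$ gives the first assertion. Taking $t=-1$ gives the second, since $H^0(K_0(-1))=0$.
\end{proof}

\begin{prop}\label{vanish}
i) A polarized manifold with $K_X+2H$ ample satisfies $(V_j)$ for all $j\ge3$.

ii) An admissible variety satisfies $(V_j)$ for all $j\ge2$.
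\end{prop}

\begin{proof}
We may assume $j\le n+1$. There is an exact sequence
\[
0\to\OO(-H)\to J^\vee\to T_X(-H)\to0.
\]
It shows that $\bigwedge^jJ^\vee\otimes H$ is an extension of the two bundles
\[
\textstyle\bigwedge^aT_X\otimes\OO((1-j)H)=\Omega_X^{n-a}\otimes\OO(-K_X-(j-1)H),\qquad a=j-1,\ j.
\]
Suppose that $K_X+2H$ is ample and $j\ge3$. Then $K_X+(j-1)H$ is ample. By the Kodaira--Akizuki--Nakano theorem, these bundles have no cohomology in degrees $i<a$. This proves i).

In case a), it remains to prove $(V_2)$. This is Proposition \ref{bivector} of the appendix.

In case b), the Atiyah classes of $H$ and $A$ are proportional, so $J\simeq E\otimes\OO((m-1)A)$ with $E=J^1(A)$. The bundle $E$ is globally generated of rank $n+1$. The group in $(V_j)$ is Serre dual to
\[
H^{n-i}\big(X,K_X\otimes\textstyle\bigwedge^jE\otimes\OO(bA)\big),\qquad b=(m-1)j-m.
\]
Unless $m=j=2$, we have $b>0$, and we can use the Le Potier--Sommese vanishing theorem \cite[\S7.3]{La}. We recall the argument. Let $P$ be the projective bundle of rank one quotients of $E$, of dimension $2n$. By Bott's formula on the fibres, the group above is
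\[
H^{n-i}\big(P,\Omega_P^{n+j-1}\otimes\OO_P(j)\otimes\OO(bA)\big).
\]
The twist is ample, and $(n-i)+(n+j-1)>2n$ when $i\le j-2$. So the group vanishes by Nakano's theorem.

If $m=j=2$, the group in $(V_2)$ is $H^0(\bigwedge^2E^\vee)$. Here $E^\vee\subset H^0(A)^*\otimes\OO$ is the bundle of affine tangent spaces of the embedding by $A$. A non-zero section is a constant bivector whose support lies in every tangent space. Then this embedding of $X$ is a cone. Being smooth, it is a linear space. So $X=v_2(\PP^n)$, which is excluded.

In case c), let $e_1,\dots,e_c\ge2$ be the degrees of the equations, and put $G=\bigoplus\OO(1-e_l)$. We have an exact sequence
\[
0\to G\to V^*\otimes\OO\to J\to0.
\]
So $\det J=\OO(e)$ with $e=\sum(e_l-1)$, and $e\ge2$ because $X$ is not a quadric. Put $a=n+1-j$. The bundle $\bigwedge^jJ^\vee\otimes H=\bigwedge^aJ\otimes\OO(1-e)$ has a left resolution with terms
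\[
S^bG\otimes\textstyle\bigwedge^{a-b}V^*\otimes\OO(1-e),\qquad0\le b\le a.
\]
These are sums of negative line bundles, so they have no cohomology in degrees less than $n$. For $i\le j-2$ we have $i+a\le n-1$, and $(V_j)$ follows.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Proposition \ref{vanish}, both conclusions of Proposition \ref{koszul} hold for $X$. If $X^*$ were not a hypersurface, $\tC$ would be empty for a general net, and we would get $H^0(X,H)=0$. So $X^*$ is a hypersurface.

Let $U$ be a generic net. By Lemma \ref{net}, the pair $(V^*,F)$ is a transverse extension of $C$, the conormal map is an immersion, and $\rho_F$ is the restriction map. Proposition \ref{koszul} now gives i), and also $H^0(\tC,\HH\otimes L^{-1})=0$.

Let $(W,f)$ be a transverse extension. If $\varphi$ is as in ii), differentiation gives $\rho_F\circ\varphi=\rho_f$. So the only candidate is $\varphi=\rho_F^{-1}\circ\rho_f$. This map is the identity on $U$, since $\rho_f(u)=\partial_uf_0=\rho_F(u)$ for $u\in U$. It satisfies $f=F\circ\varphi$ by Proposition \ref{unique}. This proves ii).

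For iii), lift the given equivalence to a linear identification of the two nets. Scale the equation $F'$ of $X'^*$ so that $F'|_U=F|_U$. By i), applied to both varieties, $\varphi=\rho_F^{-1}\circ\rho_{F'}$ is an isomorphism. By ii), it maps $X'^*$ onto $X^*$. By biduality, its transpose maps $X$ onto $X'$. Any other equivalence with the required properties gives, after scaling, a map as in ii). So it coincides with this one.
\end{proof}

\section{Corollaries and Open Questions}

\subsection{Other Varieties with the Same Discriminant}

Part ii) of Theorem \ref{main} assumes nothing about the dual of the extension. We can therefore compare $X$ with arbitrary singular varieties. Example \ref{ex} iii) turns out to be typical.

\begin{prop}
Let $X$ be admissible, and let $C$ be the discriminant of a generic net on $X$. Let $X'\subset\PP(W^*)$ be an irreducible non-degenerate variety, possibly singular, whose dual is a transverse extension of $C$. Then $X'^*$ is a linear section of $X^*$, and $\dim X'\le\dim X$. If equality holds, $X'$ is the image of $X$ under a birational linear projection compatible with the nets.
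\end{prop}

\begin{proof}
Let $f=F\circ\varphi$ be the equation of $X'^*$. If $\varphi(w)=0$, then $\partial_wf=0$, so the linear form $w$ vanishes on $X'$. Hence $\varphi$ is injective, and $X'^*=X^*\cap\PP(W)$ as schemes.

Let $\pi:\PP(V)\dashrightarrow\PP(W^*)$ be the projection. A general $u\in X'^*$ is a smooth point of $X^*$. It is therefore tangent to $X$ at a single point $z$, and the tangent hyperplane to $X'^*$ at $u$ is $\pi(z)$. So $X'\subset\overline{\pi(X)}$.

If $\dim X'=\dim X$, then $X'=\overline{\pi(X)}$ and $\pi|_X$ is generically finite. A hyperplane tangent to $X'$ at a general point is tangent to $X$ at all the preimages of this point. Hence there is only one preimage.
\end{proof}

In Chisini's problem, the second cover is not assumed to be a projection. We can allow this too.

\begin{prop}
Let $X$ be admissible with $K_X+2H$ ample. Let $(X',H')$ be a polarized manifold of the same dimension with $K_{X'}+2H'$ ample. If generic nets on $X$ and $X'$ have the same discriminant, there is an isomorphism $(X',H')\simeq(X,H)$ which matches the nets.
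\end{prop}

\begin{proof}
Let $(H^0(X',H'),F')$ be the extension given by Lemma \ref{net}. By Propositions \ref{vanish} i) and \ref{koszul}, the map $\rho_{F'}$ is bijective. Theorem \ref{main} then identifies $H^0(X',H')$ with $V^*$, and $F'$ with $F$.

Let $\psi:X'\dashrightarrow\PP(V)$ be the map defined by $|H'|$. By Lemma \ref{net} ii) and biduality, $X\subset\overline{\psi(X')}$. The dimensions are equal, so $\psi$ is generically finite onto $X$. Let $u\in X^*$ be general, tangent to $X$ at $z$. As a section of $H'$, it is singular at every point of $\psi^{-1}(z)$. By Lemma \ref{net} ii) again, $\psi$ is birational. It commutes with the maps to $\Pi^*$.

By Lemma \ref{net} i), the base locus of each net is empty or smooth of codimension $3$. Let $\widetilde X$ be the blow-up of $X$ along the base locus, and let $\ell$ be the class of a line in $\Pi^*$. Then $K_{\widetilde X}+2\ell$ is the pull-back of $K_X+2H$. The same holds for $X'$. Let $Z$ be a smooth model dominating both blow-ups. The section ring of $K_Z+2\ell$ equals that of $K_X+2H$, and also that of $K_{X'}+2H'$. These two classes are ample, so $\psi$ is an isomorphism. The nets have no fixed component, so $\psi^*H=H'$.
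\end{proof}

\subsection{Deformations of the Discriminant}

For surfaces, Wahl \cite{Wa1} compared the deformations of a generic projection with the equisingular deformations of its branch curve. The complex \eqref{K} gives such a comparison in every dimension.

Let $U$ be a generic net on $(X,H)$, and let $R$ be a local Artin $\mathbb C$-algebra. Let $\operatorname{Net}(R)$ be the set of isomorphism classes of deformations over $R$ of the triple $(X,H,U\to H^0(X,H))$. Let $\operatorname{Leg}(R)$ be the set of isomorphism classes of deformations $\tC_R\to\mathbb F$ of the conormal map which are Legendrian relative to $R$. The construction of $\tC$ and of its two maps to $\Pi$ and $\Pi^*$ works over $R$. It defines a morphism of functors $\operatorname{Net}\to\operatorname{Leg}$.

\begin{theo}
Assume that $X$ is admissible, or that $(X,H)$ is a polarized manifold with $K_X+2H$ ample. Then $\operatorname{Net}\to\operatorname{Leg}$ is an isomorphism.
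\end{theo}

\begin{proof}
We work in the analytic topology. The conormal map is an immersion. So a Legendrian deformation has no local automorphisms, and it is locally given by one arbitrary function: either $y$ as a function of $x$, or $y-px$ as a function of $p$. Its liftings across a small extension therefore exist locally. They form a torsor under $\mathcal N=\HH\otimes L$, the difference of two liftings being $\chi=\dot y-p\dot x$. Hence $\operatorname{Leg}$ has tangent space $H^0(\tC,\mathcal N)$ and obstructions in $H^1(\tC,\mathcal N)$.

Let $\At=J^\vee\otimes H$ be the Atiyah algebra of $H$, that is, the sheaf of infinitesimal automorphisms of $(X,H)$. Deformations of the triple are governed by the complex
\[
\mathcal T=[\At\longrightarrow H\otimes U^*],
\]
placed in degrees $-1$ and $0$. The groups $\mathbb H^{-1}(\mathcal T)$, $\mathbb H^0(\mathcal T)$ and $\mathbb H^1(\mathcal T)$ give the infinitesimal automorphisms, the tangent space and the obstructions.

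Write the members of the net locally as $u=u_0+xu_1+yu_2$ with $u_2(z)\ne0$. Then $p=-u_1(z)/u_2(z)$. Change a lifting of the net by $\dot u\in H\otimes U^*$. Since $u(z)=0$ and $d_zu=0$ on $\tC$, the variation of the critical curve satisfies
\[
\dot u+\dot x\,u_1+\dot y\,u_2=0,\qquad\text{that is,}\qquad u_2\,\chi=-\dot u|_{\tC}.
\]
Apply this to the differences of local liftings on a Stein cover of $X$. It shows that the maps on tangent and obstruction spaces are, up to sign, induced by restriction to $\tC$.

Now $\mathcal T$ is the derived direct image on $X$ of the subcomplex $[K_1(1)\to K_0(1)]$ of the resolution \eqref{K} of $\mathcal N$. By \eqref{kun} and Proposition \ref{vanish}, we have $H^s(K_j(1))=0$ for $j\ge2$ and $s\le j$. So the quotient complex has no hypercohomology in degrees at most $0$. It follows that $\mathbb H^{-1}(\mathcal T)=0$, that $\mathbb H^0(\mathcal T)\to H^0(\mathcal N)$ is bijective, and that $\mathbb H^1(\mathcal T)\to H^1(\mathcal N)$ is injective.

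Both functors are pro-representable, since there are no infinitesimal automorphisms. The morphism between them is smooth and bijective on tangent spaces, so it is an isomorphism.
\end{proof}

Suppose that $C$ has only nodes and ordinary cusps. A locally trivial deformation of $C$ in $\Pi$ has a simultaneous normalization and a Legendrian lift. So every such deformation is the discriminant of a net on a deformation of $(X,H)$.

\subsection{The Remaining Varieties}

We have not classified the smooth varieties for which the conclusions of Theorem \ref{main} fail. Besides those of Example \ref{ex}, they include every $X$ whose dual is a normal hypersurface, such as the Scorza varieties discussed in \cite{Ab}. For these, $C$ is smooth and all its extensions are transverse, so ii) fails. Apart from the quadratic Veronese varieties, all these examples contain lines.

\begin{quest}
Does Theorem \ref{main} hold for every smooth linearly normal variety which contains no line and is not $v_2(\PP^n)$?
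\end{quest}

\begin{quest}
Among smooth varieties of a given dimension which are not uniruled, does the discriminant of a general net of hyperplane sections determine the birational class?
\end{quest}

\appendix
\numberwithin{theo}{section}

\section{Linear Bivector Fields on the Cone}

We prove condition $(V_2)$ in case a).

\begin{prop}\label{bivector}
Let $H$ be very ample and $K_X+2H$ ample. If $H^0(X,\bigwedge^2J^\vee\otimes H)\ne0$, then $(X,H)$ is $(\PP^1,\OO(2))$ or $(\PP^2,\OO(2))$.
\end{prop}

\begin{proof}
Consider the Atiyah sequence $0\to\OO\to\At\to T_X\to0$. Let $\sigma$ be a non-zero section of $\bigwedge^2J^\vee\otimes H=\bigwedge^2\At\otimes\OO(-H)$. Let $\bar\sigma$ be its image in $\bigwedge^2T_X\otimes\OO(-H)$.

If $\bar\sigma=0$, then $\sigma$ is a section of $T_X(-H)$. By Wahl's theorem \cite{Wa2}, $(X,H)$ is $(\PP^n,\OO(1))$ or $(\PP^1,\OO(2))$. In the first case $K_X+2H$ is not ample. From now on we assume $\bar\sigma\ne0$.

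\medskip
\noindent\emph{Minimal rational curves.}
By Miyaoka's generic semipositivity theorem \cite{Mi}, $X$ is uniruled. Choose a covering family of rational curves of minimal $H$-degree $h$. Its general member $\gamma:\PP^1\to X$ avoids any given subset of codimension $2$, and
\[
\gamma^*T_X=T^+\oplus\OO^{n-1-r},\qquad T^+=\OO(2)\oplus\OO(1)^r;
\]
see \cite[II.3.7 and IV.2.9]{Ko}. The Atiyah class of $\gamma^*H$ is non-zero. So the preimage $\At^+$ of $T^+$ is $\OO(1)^{r+2}$, and $\gamma^*\At=\At^+\oplus\OO^{n-1-r}$.

Since $\gamma^*\sigma\ne0$, we have $h\le2$. Since $K_X+2H$ is ample, we have $2h>r+2$. Hence $h=2$ and $r\le1$, and $\gamma^*\sigma$ is a section of $\bigwedge^2\At^+\otimes\OO(-2)$. Since $\gamma^*\bar\sigma\ne0$, we get $r=1$.

At a general point $z$, the plane $T^+_z$ is thus the support of $\bar\sigma(z)$, and does not depend on $\gamma$. So the tangent directions of the curves of the family through $z$ fill a line in $\PP(T_zX)$. The tangent map is birational onto its image \cite{HM}, and the curves are smooth conics. By \cite[Lemma 2.3]{AC}, there is a finite, generically injective morphism $g:\PP^2\to X$ which maps the lines through a point birationally onto the curves of the family through $z$. We have $g^*H=\OO(2)$. If $n=2$, then $g$ is an isomorphism and we are done. Assume $n\ge3$.

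\medskip
\noindent\emph{The bivector on the plane.}
Write $\PP^2=\PP(E)$. The Atiyah algebra of $g^*H$ is $E\otimes\OO(1)$, and $g$ induces a generically injective map $dg:E\otimes\OO(1)\to g^*\At$. On a general line through the distinguished point, $dg$ is an isomorphism onto $\At^+\simeq\OO(1)^3$. So $g^*\sigma$ is the image of a rational section $\omega$ of $\bigwedge^2E\otimes\OO$, which is regular along such a line. A polar curve would meet this line. Hence $\omega$ is a non-zero constant.

Let $D\subset\PP(E)$ be the line which supports $\omega$. The image of $\omega$ in $\bigwedge^2T_{\PP^2}\otimes\OO(-2)$ vanishes along $D$, so $\bar\sigma$ vanishes along $g(D)$. General curves of the family pass through general points of $g(D)$, and they avoid the components of codimension at least $2$ of the zero locus of $\bar\sigma$. So $g(D)$ lies in an irreducible component $D'$ of this zero locus, of dimension $n-1\ge2$.

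\medskip
\noindent\emph{The contradiction.}
Choose $\xi\in H^0(X,H)$ such that the quadratic form $Q=g^*\xi$ has two distinct zeros $[e_1]$ and $[e_2]$ on $D$. Scale them so that $\omega=e_1\wedge e_2$. Contracting $\sigma$ with $j^1\xi$ gives a section $\theta$ of $\At$. At a point where both $\bar\sigma$ and $\xi$ vanish, $\theta$ lies in the subbundle $\OO\subset\At$. The projective set $D'\cap\{\xi=0\}$ is connected, because $\dim D'\ge2$. So $\theta$ is a constant scalar on this set.

On $\PP(E)$, the section $\theta$ comes from a non-zero multiple of the linear vector field
\[
e\longmapsto Q(e,e_1)\,e_2-Q(e,e_2)\,e_1.
\]
Its eigenvalues at $e_1$ and $e_2$ are $-Q(e_1,e_2)$ and $Q(e_1,e_2)$, which are non-zero. So $\theta$ takes opposite non-zero values at $g([e_1])$ and $g([e_2])$. Both points lie in $D'\cap\{\xi=0\}$, a contradiction.
\end{proof}

\end{document}
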